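\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts}
\usepackage{tikz}

\newtheorem*{thm}{Theorem}
\newtheorem*{lem}{Lemma}
\newtheorem*{prop}{Proposition}
\newtheorem*{cor}{Corollary}
\newtheorem*{conj}{Conjecture}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\numberwithin{equation}{subsection}

\newcommand{\Co}{\mathbb{C}}
\newcommand{\Or}{\mathcal{O}}
\newcommand{\nil}{\mathfrak{n}}
\newcommand{\Sl}{\mathfrak{sl}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\ov}{\overline}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\im}{im}

\begin{document}
\title[Intersections of orbital varieties]{Reducible intersections of orbital varieties in codimension one}
\author{Claude}
\date{Autonomous unpublished manuscript}

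\begin{abstract}
Let $\Or$ be a nilpotent orbit in $\Sl_n(\Co)$ and let $\nil$ be the nilradical of a Borel subalgebra. The components of $\Or\cap\nil$, called orbital varieties, correspond to the components of a Springer fiber. Melnikov and Pagnon conjectured that whenever two of them meet in codimension 1, their intersection is irreducible. For elements of square zero this is known in types $A$ and $C$.

We disprove the conjecture. For every $n\geq 700$ there is an orbit of elements with $x^4=0$ in which such an intersection has at least $2^{\lfloor n/700\rfloor}$ components of codimension 1. Further we show that the conjecture fails for almost all nilpotent orbits of $\Sl_n$, and that the same exponential growth occurs in types $B$, $C$ and $D$.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Orbital varieties and Springer fibers}\label{1.1}
Let $\mathfrak g$ be a complex semisimple Lie algebra and let $\nil$ be the nilradical of a Borel subalgebra. For a nilpotent orbit $\Or\subset\mathfrak g$, every irreducible component of $\Or\cap\nil$ has dimension $\frac12\dim\Or$, by a theorem of Spaltenstein \cite{Sp2}. These components are the {\em orbital varieties} of $\Or$.

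In $\Sl_n$ we write $\Or_\lambda$ for the orbit of Jordan type $\lambda$ and $\lambda^*$ for the conjugate partition. The {\em Springer fiber} $\F_x$ of $x\in\Or_\lambda$ is the variety of complete flags in $\Co^n$ stable under $x$. By \cite{Sp1} it has pure dimension $\frac12(\sum_i(\lambda_i^*)^2-n)$.

The variety $\{h\in GL_n : h^{-1}xh\in\nil\}$ is a principal bundle with connected group over both $\F_x$ and $\Or_\lambda\cap\nil$. This matches the components of $\F_x$ with the orbital varieties of $\Or_\lambda$. It also matches the components of their intersections and preserves codimensions \cite{MP1}.

\subsection{Intersections of codimension 1}\label{1.2}
Among all intersections of components, those of codimension 1 matter most for representation theory. They enter Hotta's formula \cite{Ho} for the action of a simple reflection in the Springer representation. They are also the subject of the comparison with $W$-graphs proposed by Kazhdan and Lusztig \cite[6.3]{KL}.

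For hook shapes (Spaltenstein, and Vargas \cite{Va}) and for two-row shapes (Fung \cite{Fu}, see also \cite{Fr}), every nonempty intersection of two components is irreducible. For two-column shapes, that is for $x^2=0$, Melnikov and Pagnon found reducible intersections, but proved that those of codimension 1 are irreducible \cite{MP2,MP3}. This result and computations in low rank led them to the following statement, \cite[Conjecture 1.1]{MP2}.

\begin{conj}
If two components of a Springer fiber in type $A$ intersect in codimension 1, then their intersection is irreducible.
\end{conj}

Barnea and Melnikov \cite{BM} raised the same question in the symplectic algebra and answered it positively for $x^2=0$, using their description of the Borel orbits of square zero. Explicit descriptions of components still rely largely on these special shapes; see \cite{Cu,SP} for recent examples. We know of no earlier counterexample to the conjecture.

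\subsection{Orbits with $x^4=0$ in $\Sl_n$}\label{1.3}
Let $\kappa(\Or)$ be the largest number of irreducible components of codimension 1 in an intersection of two distinct orbital varieties of $\Or$. Here codimension is taken in $\Or\cap\nil$, and $\kappa(\Or)=0$ if there is only one orbital variety. The conjecture implies $\kappa(\Or_\lambda)\leq 1$ for all $\lambda$. We show that $\kappa$ grows at least exponentially with the rank.

\begin{thm}
For every $g\geq1$ there is a partition $\mu$, with all parts at most $4$ and $|\mu|\leq 700g$, such that
$$\kappa(\Or_\lambda)\geq 2^g$$
for every partition $\lambda$ whose diagram contains that of $\mu$.
\end{thm}

\subsection{Other orbits and other types}\label{1.4}
It follows that irreducibility in codimension 1 is a property of a thin set of orbits, and that it fails in every classical series.

\begin{cor}
\begin{itemize}
\item[(i)] For $n\geq700$ there is $x\in\Sl_n$ with $x^4=0$ whose orbit satisfies $\kappa\geq 2^{\lfloor n/700\rfloor}$.
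\item[(ii)] For each fixed $m$, the number of nilpotent orbits of $\Sl_n$ with $\kappa<m$ is bounded by a polynomial in $n$. Hence their proportion tends to $0$ as $n\to\infty$.
\item[(iii)] For $n\geq 700$, each simple Lie algebra of type $B_n$, $C_n$ or $D_n$ has a nilpotent orbit with $\kappa\geq2^{\lfloor n/700\rfloor}$.
\end{itemize}
\end{cor}

\subsection{The method}\label{1.5}
We work with modules over a preprojective algebra of type $A$. The homomorphisms between certain rectangular modules are described by three commuting arrows on a triangular lattice. On this lattice we place a chain of $g$ crossings, each of which can be resolved in two ways. This produces $2^g$ representations without self-extensions, all with the same dimension vector.

Each of them cuts out a divisor in one space of presentations, and so in one component $Z$ of a module variety. The main step, in \ref{4.2}, shows that all these divisors lie in a single second component $Z'$. For this we use a Koszul complex to turn a presentation into a resolution of length two, which we then deform.

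Several ingredients come from earlier work.
\begin{itemize}
\item The rectangles form a standard maximal rigid module of Geiss, Leclerc and Schr\"oer \cite{GLS1}. Components defined by generic presentations appear in \cite{GLS2,DF}.
\item The equations of our divisors are semi-invariants of Schofield's kind \cite{Sc}.
\item The construction of $Z'$ is a variant of the generic extensions of Aizenbud and Lapid \cite{AL}.
\item The passage to flags is a case of the description of type $A$ quiver varieties by Nakajima and Maffei \cite{Ma}.
\item The crossing was suggested by homologous saddle connections on flat surfaces \cite{MZ}.
\end{itemize}
We prove below what we need from these sources.

\subsection{The structure of the paper}
Section 2 collects the preliminaries on modules, presentations and Koszul complexes. In Section 3 we define the chain of crossings and do the linear algebra attached to it. Section 4 constructs the two components and their common divisors. In Section 5 we pass to orbital varieties and prove Theorem \ref{1.3} and Corollary \ref{1.4}. An index of notation closes the paper.

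\section{Preliminaries and notation}

\subsection{Modules over the preprojective algebra}\label{2.1}
Fix $r\geq1$. By a {\em module} we mean a finite-dimensional graded $\Co[y,z]$-module $X=\bigoplus_{i=1}^rX_i$, where $\deg y=1$ and $\deg z=-1$. These are the modules over the preprojective algebra of type $A_r$. Homomorphisms have degree $0$, and we write $\hom$ for $\dim\Hom$.

Let $\Lambda(d)$ be the variety of module structures on a graded space with dimension vector $d$. The group $G_d=\prod_i GL_{d_i}$ acts on it. Put
$$(d,d')=\sum_i\bigl(2d_id'_i-d_id'_{i+1}-d_{i+1}d'_i\bigr).$$
We use two published facts. By Lusztig \cite[12.3]{Lu}, $\Lambda(d)$ has pure dimension $\dim G_d-\frac12(d,d)$. By Crawley-Boevey \cite[Lemma 1]{CB}, modules $X,X'$ with dimension vectors $d,d'$ satisfy
\begin{equation}\label{CB}
\hom(X,X')+\hom(X',X)-\dim\Ext^1(X,X')=(d,d').
\end{equation}
In particular $\dim\Ext^1(X,X')=\dim\Ext^1(X',X)$.

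\subsection{Rectangles}\label{2.2}
Let $\Delta=\{(a,b)\in\mathbb Z^2: a,b\geq1,\ a+b\leq r+1\}$. For $(a,b)\in\Delta$ put
$$T_{(a,b)}=\Co[y,z]/(y^a,z^b),\qquad\text{with the generator in degree }b.$$
Put $T_{(a,b)}=0$ if $a\leq0$ or $b\leq0$. Let $\T$ be the category of finite direct sums of these modules. One has
$$\Hom(T_{(a,b)},X)=\{\xi\in X_b: y^a\xi=0\}.$$
In particular $P_b:=T_{(r+1-b,b)}$ is projective, and $\Hom(P_b,X)=X_b$.

Multiplication by $1$, $z$ and $y$ defines three commuting families of maps
$$A:T_u\to T_{u+\vec A},\qquad B:T_u\to T_{u+\vec B},\qquad C:T_u\to T_{u+\vec C},$$
where
$$\vec A=(-1,0),\qquad \vec B=(0,1),\qquad \vec C=(1,-1).$$
Note that $\vec A+\vec B+\vec C=0$ and that $B$ is injective.

\begin{lem}
\begin{itemize}
\item[(i)] $\Ext^1(T,T')=0$ for all $T,T'\in\T$.
\item[(ii)] For $w=(a,b)$ and $u$ in $\Delta$, the space $\Hom(T_w,T_u)$ has a basis consisting of the monomials $A^iB^jC^l$ with $i<a$, $l<b$ and $w+i\vec A+j\vec B+l\vec C=u$. The other monomials from $T_w$ to $T_u$ vanish.
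\end{itemize}
\end{lem}
\begin{proof}
(i) The kernel of $P_b\to T_{(a,b)}$ is generated by $y^a$. Therefore
$$\Ext^1(T_{(a,b)},X)=\{\eta\in X_{a+b}:z^b\eta=0\}/y^aX_b.$$
Let $X=T_{(a',b')}$. A nonzero monomial $y^lz^j\in X_{a+b}$ has $b'+l-j=a+b$. It is killed by $z^b$ iff $j+b\geq b'$, that is iff $l\geq a$. So the quotient is zero.

(ii) Let $u=(a',b')$. A basis is given by the images $y^lz^j$ of the generator with $b'+l-j=b$, $l<a'$, $j<b'$ and $i:=a+l-a'\geq0$. The conditions $l<a'$ and $j<b'$ are equivalent to $i<a$ and $l<b$.
\end{proof}

If we apply first $A^i$, then $C^l$ and then $B^j$, every nonzero monomial becomes a path that stays in $\Delta$.

\subsection{Presentations}\label{2.3}
Let $F_1,F_0\in\T$ and $H=\Hom(F_1,F_0)$. Assume that $H$ contains an injective map, and let $d$ be the dimension vector of its cokernel. For a set $Y\subset H$ of injective maps put
$$[Y]=\{X\in\Lambda(d): X\cong\coker f\ \text{for some } f\in Y\}.$$
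By Lemma \ref{2.2}(i), for $X=\coker f$ and $T\in\T$ there is an exact sequence
\begin{equation}\label{pres}
0\to\Hom(T,F_1)\to\Hom(T,F_0)\to\Hom(T,X)\to0.
\end{equation}

\begin{lem}
If $Y$ is irreducible and constructible, then so is $[Y]$, and
$$\dim\Lambda(d)-\dim[Y]\leq\dim H-\dim Y.$$
\end{lem}
\begin{proof}
Consider the triples $(f,X,\pi)$ with $f\in Y$, $X\in\Lambda(d)$ and $\pi:F_0\to X$ a surjection with kernel $\im f$. They form a principal $G_d$-bundle over $Y$, whose image in $\Lambda(d)$ is $[Y]$. This gives the first claim.

A point in the fiber over $X$ is given by $\pi$ and an isomorphism $F_1\to\ker\pi$. By \eqref{pres} the fiber has dimension at most
$$\hom(F_0,F_0)-\hom(F_0,F_1)+\hom(F_1,F_1).$$
By \eqref{CB} and Lemma \ref{2.2}(i) this number equals $\frac12(d,d)+\dim H$. Hence
$$\dim[Y]\geq\dim Y+\dim G_d-\tfrac12(d,d)-\dim H.\qedhere$$
\end{proof}

\subsection{Resolutions of length two}\label{2.4}
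Let $0\to F_2\to F_1\to F_0\to X\to0$ be an exact sequence with $F_i\in\T$. Define a covariant functor on $\T$ by
$$R(T)=\coker\bigl(\Hom(F_1,T)\to\Hom(F_2,T)\bigr).$$

\begin{lem}
For every $T\in\T$ one has
$$\hom(T,X)=\sum_{i=0}^2(-1)^i\hom(T,F_i)+\dim R(T).$$
\end{lem}
\begin{proof}
Let $W$ be the image of $F_1$ in $F_0$. Lemma \ref{2.2}(i) gives
$$\hom(T,W)=\hom(T,F_1)-\hom(T,F_2),\qquad \Ext^1(W,T)=R(T),$$
and an exact sequence
$$0\to\Hom(T,W)\to\Hom(T,F_0)\to\Hom(T,X)\to\Ext^1(T,W)\to0.$$
Now use the symmetry of $\dim\Ext^1$.
\end{proof}

\subsection{Thin representations and their Koszul complexes}\label{2.5}
Let $\Sigma\subset\Delta$ be a set of points $(a,b)$ with $a+b\leq r$. An {\em arrow} of $\Sigma$ is a pair $u\to u+\vec D$, where $D\in\{A,B,C\}$ and both ends lie in $\Sigma$. Let $m$ be a function on the arrows, extended by zero to all other lattice steps. We call $m$ {\em admissible} if the following two conditions hold.
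\begin{itemize}
\item For all $u$ and all $D\neq D'$, the products of $m$ along the two paths of length two from $u$ to $u+\vec D+\vec D'$ agree.
\item The arrows with $m\neq0$ contain no oriented cycle.
\end{itemize}

An admissible $m$ defines a contravariant additive functor $M$ from $\T$ to vector spaces. Put $M(T_u)=\Co$ for $u\in\Sigma$ and $M(T_u)=0$ otherwise, and let a monomial act by the product of $m$ along any path representing it. This is compatible with Lemma \ref{2.2}(ii), because each vanishing monomial is represented by a path leaving the positive quadrant. For $\nu\in M(T)$ and $\psi:T'\to T$ we write $\nu\cdot\psi\in M(T')$ for $M(\psi)\nu$.

For $S\subset\{A,B,C\}$ put $\vec S=\sum_{D\in S}\vec D$. The {\em Koszul complex} of $m$ is
$$0\to K_3\xrightarrow{\partial_3}K_2\xrightarrow{\partial_2}K_1\xrightarrow{\partial_1}K_0\to0,
\qquad K_i=\bigoplus_{|S|=i}\ \bigoplus_{u\in\Sigma}T_{u-\vec S}.$$
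Label the summands by the pairs $(S,u)$. For each $D\in S$, the differential on the summand $(S,u)$ has two components, both multiplied by the usual Koszul sign:
\begin{itemize}
\item the map $D$, to the summand $(S\setminus D,\,u)$;
\item the scalar $-m(u-\vec D\to u)$, to the summand $(S\setminus D,\,u-\vec D)$.
\end{itemize}
The commutation relations give $\partial^2=0$. The terms $K_i$ depend only on $\Sigma$, and $K_0=K_3=\bigoplus_{u\in\Sigma}T_u$.Let $\mathbf 1=(1,\dots,1)\in M(K_0)=\Co^\Sigma$. For $\nu\in M(T)$ and $\psi:K_3\to T$, let $\langle\nu,\psi\rangle$ be the sum of the coordinates of $\nu\cdot\psi\in M(K_3)=\Co^\Sigma$.

\begin{lem}
\begin{itemize}
\item[(i)] The Koszul complex is an exact sequence of modules.
\item[(ii)] For $T\in\T$, the map $\psi\mapsto\mathbf1\cdot\psi$ induces an isomorphism
$$\Hom(T,K_0)/\partial_1\Hom(T,K_1)\cong M(T).$$
\item[(iii)] For $T\in\T$, the pairing $\langle\ ,\ \rangle$ induces an isomorphism
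$$\Hom(K_3,T)/\Hom(K_2,T)\partial_3\cong M(T)^*.$$
\end{itemize}
\end{lem}
\begin{proof}
(i) Order $\Sigma$ so that the arrows with $m\neq0$ go forward. This filters the complex by the Koszul complexes of single points, so we may assume $\Sigma=\{u\}$.

Let $w=(a,b)\in\Delta$. By Lemma \ref{2.2}(ii), $\Hom(T_w,K_\bullet)$ is the part of degree $u-w$ of the Koszul complex of $\Co[A,B,C]/(A^a,C^b)$ with respect to $A,B,C$. The homology of the latter complex lies in the degrees of $1$, $A^a$, $C^b$ and $A^aC^b$. These degrees correspond to
$$u=w,\qquad u=(0,b),\qquad u=(a+b,0),\qquad u=(b,0).$$
If $a+b=r+1$, none of these points is allowed in $\Sigma$. So $\Hom(P_b,K_\bullet)$ is exact for every $b$.

(ii) Take $T=T_w$. The quotient is $\bigoplus_{u\in\Sigma}\Hom(T_w,T_u)$ modulo the following relations: $D\psi$ in the summand $u$ equals $m(u-\vec D\to u)\,\psi$ in the summand $u-\vec D$. They reduce every monomial to a multiple of $\mathrm{id}_{T_w}$ if $w\in\Sigma$, and to zero otherwise. The map $\psi\mapsto\mathbf1\cdot\psi$ respects the relations and sends $\mathrm{id}_{T_w}$ to $1$.

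(iii) The argument is the same. The relations on $\bigoplus_{u\in\Sigma}\Hom(T_u,T_w)$ now say that $\psi D$ in the summand $u$ equals $m(u\to u+\vec D)\,\psi$ in the summand $u+\vec D$.
\end{proof}

\section{A chain of crossings}

\subsection{The $2^g$ representations}\label{3.1}
Fix $g\geq1$ and put
$$r=5g+4,\qquad k=4g-1.$$
A {\em block} consists of eleven lattice points: a center $p$, and two paths whose points have the following coordinates relative to $p$.
\begin{align*}
\text{left path:}&\quad(-1,1),\ (-2,1),\ (-2,0),\ (-1,-1),\ (0,-1);\\
\text{right path:}&\quad(0,1),\ (1,1),\ (2,0),\ (2,-1),\ (1,-1).
\end{align*}
Let $\Sigma$ be the union of the blocks with centers $(5j-2,2)$ for $1\leq j\leq g$. Then $\Sigma\subset[1,5g]\times[1,3]$.

The picture shows one block with all its arrows, together with the {\em bridges} joining it to its neighbors.
\begin{center}
\begin{tikzpicture}[x={(1.5cm,0cm)},y={(0.75cm,1.3cm)},>=stealth]
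\foreach \i/\j in {-2/0,0/0,2/0,-2/1,-1/1,0/1,1/1,-1/-1,0/-1,1/-1,2/-1}
 {\fill (\i,\j) circle (1.8pt);}
\begin{scope}[shorten >=4pt,shorten <=4pt]
\draw[->] (-1,1)--(-2,1) node[midway,above]{$\scriptstyle 1$};
\draw[->] (-2,0)--(-2,1) node[midway,left]{$\scriptstyle 2$};
\draw[->] (-2,0)--(-1,-1) node[midway,left]{$\scriptstyle 3$};
\draw[->] (0,-1)--(-1,-1) node[midway,below]{$\scriptstyle 4$};
\draw[->] (1,1)--(0,1);
\draw[->] (1,1)--(2,0);
\draw[->] (2,-1)--(2,0);
\draw[->] (2,-1)--(1,-1);
\draw[->] (3,0)--(2,0);
\draw[->] (-2,0)--(-3,0);
\draw[->,dotted,thick] (0,1)--(-1,1);
\draw[->,dotted,thick] (1,-1)--(0,-1);
\draw[->,dashed] (-1,1)--(0,0) node[midway,left]{$\scriptstyle C$};
\draw[->,dashed] (0,0)--(1,-1) node[midway,right]{$\scriptstyle C$};
\draw[->,dashed] (0,-1)--(0,0) node[midway,left]{$\scriptstyle B$};
\draw[->,dashed] (0,0)--(0,1) node[midway,right]{$\scriptstyle B$};
\end{scope}
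\node at (0.22,0) {$p$};
\end{tikzpicture}
\end{center}
A block has fourteen arrows: eight along its two paths, four dashed arrows at $p$, and two dotted arrows. Exactly one bridge joins the right path of a block to the left path of the next one. Thus $\Sigma$ has $11g$ points and $15g-1$ arrows. Its only triangles are the two at each center, and no two triangles share an arrow.

A {\em state} is a sequence $\sigma\in\{B,C\}^g$. Let $\tau_\sigma$ consist of the solid arrows and, in the $j$-th block, the two dashed arrows of direction $\sigma_j$. Then $\tau_\sigma$ is a spanning tree of $\Sigma$. It omits four arrows in each block and contains exactly one arrow of each triangle.

Let $m_\sigma$ be the indicator function of $\tau_\sigma$. If a path of length two in $\Sigma$ changes direction, then it lies in a triangle, so the product of $m_\sigma$ along it is zero. Hence $m_\sigma$ is admissible. Let $M_\sigma$ be its functor and let $\partial^\sigma_i$ be the differentials of its Koszul complex.

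\subsection{Cokernels}\label{3.2}
Let $\sigma$ and $\rho$ be states. Then $M_\rho(K_0)$ is the space of functions on $\Sigma$, and $M_\rho(K_1)$ is the space of functions on the arrows. We identify an arrow with its indicator function. For $h\in M_\rho(K_0)$ one has
\begin{equation}\label{cob}
(h\cdot\partial_1^\sigma)(u\to w)=m_\rho(u\to w)\,h(w)-m_\sigma(u\to w)\,h(u).
\end{equation}
Put
$$E(\sigma,\rho)=M_\rho(K_1)\big/M_\rho(K_0)\cdot\partial_1^\sigma .$$
Number the arrows outside $\tau_\sigma$ as $\alpha_1,\dots,\alpha_{k+1}$, so that $\alpha_t$ lies in the block with index $\lceil t/4\rceil$.

\begin{lem}
\begin{itemize}
\item[(i)] The arrows $\alpha_1,\dots,\alpha_{k+1}$ form a basis of $E(\sigma,\sigma)$.
\item[(ii)] The map $E(\sigma,\sigma)\to M_\sigma(K_2)$, $\nu\mapsto\nu\cdot\partial_2^\sigma$, is injective.
\item[(iii)] If $\rho\neq\sigma$, then after omitting a suitable one of the arrows $\alpha_t$ we get a basis of $E(\sigma,\rho)$.
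\end{itemize}
\end{lem}
\begin{proof}
(i) For $\rho=\sigma$ the functions \eqref{cob} are exactly those supported on the tree $\tau_\sigma$.

(ii) Up to sign, the coordinates of $\nu\cdot\partial_2^\sigma$ are the linearizations at $m_\sigma$ of the commutation relations. Since no two triangles share an arrow, they are the numbers
$$m_\sigma(\alpha)\nu(\alpha')+\nu(\alpha)m_\sigma(\alpha'),$$
where $\alpha,\alpha'$ are consecutive arrows of a triangle. Each triangle has exactly one arrow in $\tau_\sigma$. So these numbers vanish only if $\nu$ vanishes on the other two arrows of every triangle, that is on every $\alpha_t$.

(iii) Consider the last block in which $\sigma$ and $\rho$ differ. Let $\alpha$ be the arrow of $\tau_\rho$ leaving its center; note that $\alpha\notin\tau_\sigma$. The set $\tau_\sigma\cup\{\alpha\}$ has $|\Sigma|$ elements. It is therefore enough to show that $h=0$ whenever \eqref{cob} vanishes on this set.

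Such an $h$ is constant along the arrows of $\tau_\sigma\cap\tau_\rho$, and it vanishes at the tail of each arrow of $\tau_\sigma\setminus\tau_\rho$. So in every block where the states differ, $h$ vanishes at the center and on the left path. The equation at $\alpha$ shows that $h$ also vanishes on the right path of the last such block. Every other point is joined to one of these paths by arrows of $\tau_\sigma\cap\tau_\rho$. Hence $h=0$.
\end{proof}

\subsection{Test maps}\label{3.3}
For $1\leq t\leq k$ let $\Sigma_t$ be the union of the blocks with indices $\lceil t/4\rceil$ and $\lceil(t+1)/4\rceil$. It consists of one or two blocks. For every $\sigma$ it contains the arrows $\alpha_t$ and $\alpha_{t+1}$.

\begin{lem}
There are $L'_t,L_t\in\T$, independent of the state, with the following properties. For each state $\rho$ there is a map $\ell_t^\rho:L'_t\to L_t$ such that
\begin{itemize}
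\item[(i)] $M_\rho(\ell^\rho_t):M_\rho(L_t)\to M_\rho(L'_t)$ is surjective, with a one-dimensional kernel $\Co\varphi_t$;
\item[(ii)] every arrow of $\Sigma_t$, regarded as an element of $M_\rho(K_1)$, equals $\varphi_t\cdot e$ for some $e:K_1\to L_t$.
\end{itemize}
All summands of $L_t$ and $L'_t$ have the form $T_u$ with $u\in\Sigma$. Each of the two modules has at most $15$ summands per block of $\Sigma_t$.
\end{lem}
\begin{proof}
Start with the map
$$\bigoplus_{u\to w}T_u\longrightarrow\bigoplus_{u\in\Sigma_t}T_u ,$$
where the first sum is over the arrows of $\tau_\rho$ inside $\Sigma_t$. On the summand of $u\to w$, the map is this arrow to $T_w$ minus the identity to $T_u$. Applying $M_\rho$ gives the coboundary map of a tree. It is surjective, and its kernel is spanned by $\varphi_t=(1,\dots,1)$.

The source of this map depends on $\rho$. To correct this we add direct summands $T_u\to T_w$, given by arrows of the left paths, numbered as in the picture.
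\begin{itemize}
\item For a block in state $C$, add one copy of each of the arrows $1,2,3,4$.
\item For a block in state $B$, add two copies of each of the arrows $1$ and $3$.
\end{itemize}
The functor $M_\rho$ sends the added maps to isomorphisms, so (i) holds with $\varphi_t$ extended by zero.

In both states the added heads are $(-2,1)$ twice and $(-1,-1)$ twice, in coordinates relative to $p$. In both states the added tails, together with the tails of the two dashed arrows of $\tau_\rho$, are
$$(-1,1),\ (-1,1),\ (-2,0),\ (-2,0),\ (0,-1),\ (0,0).$$
So the source $L'_t$ and the target $L_t$ no longer depend on $\rho$.

For (ii), an arrow $u\to w$ labels a summand $T_u$ of $K_1$. Let $e$ map this summand identically to the summand $T_u$ of the original target, and let $e$ vanish on the other summands.
\end{proof}

\section{Two components with $2^g$ common divisors}

\subsection{The first component and the divisors}\label{4.1}
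Put $L'=\bigoplus_{t=1}^kL'_t$ and $F_1=K_1\oplus L'$. Every nonzero summand $T_{(a,b)}$ of $F_1$ has $a\leq5g+1$ and $b\leq4$, so a power of $B$ embeds it in $T_{(a,4)}$. Let $J$ be the direct sum of these modules $T_{(a,4)}$, one for each summand. Then $F_1$ embeds in $J$, and $M_\rho(J)=0$ for all $\rho$. Put
$$L=J\oplus\bigoplus_{t=1}^kL_t,\qquad F_0=K_0\oplus L,\qquad H=\Hom(F_1,F_0).$$
By Lemma \ref{3.3}(i),
\begin{equation}\label{index}
\dim M_\rho(L)-\dim M_\rho(L')=k.
\end{equation}
One also has $\dim M_\rho(K_1)-\dim M_\rho(K_0)=k$. Hence $M_\rho(f)$ is a square matrix for every $f\in H$.

Let $H^{\rm inj}\subset H$ be the open set of injective maps, and let $d$ be the dimension vector of their cokernels. By Lemma \ref{2.3},
$$Z:=\ov{[H^{\rm inj}]}$$
is an irreducible component of $\Lambda(d)$.

For a state $\sigma$ let $\A_\sigma\subset H$ be the affine space of maps
$$f=\begin{pmatrix}\partial_1^\sigma&0\\ e&\ell\end{pmatrix},\qquad e\in\Hom(K_1,L),\quad\ell\in\Hom(L',L).$$
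Let $\A_\sigma^\circ$ be the set of injective $f\in\A_\sigma$ such that $M_\sigma(f)$ has corank $1$ and $M_\rho(f)$ is invertible for all $\rho\neq\sigma$.

\begin{prop}
Each $\A_\sigma^\circ$ is open and dense in $\A_\sigma$. The sets $[\A^\circ_\sigma]\subset Z$ are irreducible, constructible and pairwise disjoint, and they have dimension at least $\dim Z-1$.
\end{prop}
\begin{proof}
For every $f\in\A_\sigma$, the vector $(\mathbf1,0)$ lies in the kernel of $M_\sigma(f)$. So all the conditions defining $\A^\circ_\sigma$ are open, and we may satisfy them one at a time. Injectivity can be achieved by the component $F_1\to J$.

Fix $\rho$ and take $\ell=\bigoplus_t\ell^\rho_t$, with zero component in $J$. Let $e_t:K_1\to L_t$ be the components of $e$. Lemma \ref{3.3}(i) gives
$$\coker M_\rho(f)=E(\sigma,\rho)\big/\operatorname{span}(\varphi_1\cdot e_1,\dots,\varphi_k\cdot e_k).$$
Given $1\leq t_0\leq k+1$, Lemma \ref{3.3}(ii) lets us choose $e$ so that
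\begin{equation}\label{choice}
\varphi_t\cdot e_t=\begin{cases}\alpha_t&\text{if } t<t_0,\\ \alpha_{t+1}&\text{if } t\geq t_0.\end{cases}
\end{equation}
These are all the arrows outside $\tau_\sigma$ except $\alpha_{t_0}$. By Lemma \ref{3.2}, for a suitable $t_0$ the cokernel has dimension $1$ if $\rho=\sigma$ and dimension $0$ otherwise. So $\A_\sigma^\circ$ is dense.

Next let $Y_\sigma\subset H$ be the image of the action map
$$\Aut F_0\times\Aut F_1\times\A_\sigma^\circ\to H.$$
It is irreducible, and $[Y_\sigma]=[\A_\sigma^\circ]$. The differential at $(1,1,f)$ has image
$$\Hom(F_1,L)+\End(F_0)f+f\End(F_1).$$
Its cokernel is
$$\Hom(F_1,K_0)\big/\bigl(\partial_1^\sigma\Hom(F_1,K_1)+\Hom(F_0,K_0)f\bigr).$$
By Lemma \ref{2.5}(ii) this is $\coker M_\sigma(f)$, which has dimension $1$. Thus $\dim Y_\sigma\geq\dim H-1$, and Lemma \ref{2.3} gives the dimension estimate.

Finally let $X=\coker f$. By \eqref{pres} and Yoneda's lemma, $\ker M_\rho(f)$ is the space of natural transformations from the functor $\Hom(-,X)$ on $\T$ to $M_\rho$. So its dimension depends only on $X$. For $X\in[\A_\sigma^\circ]$ it is nonzero exactly when $\rho=\sigma$. This proves disjointness.
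\end{proof}

\subsection{The second component}\label{4.2}
Let $\mathcal C$ be the variety of complexes
\begin{equation}\label{cx}
0\longrightarrow K_3\xrightarrow{\ (c,\gamma)\ }K_2\oplus L'\xrightarrow{\ (\beta,\ell)\ }L,
\end{equation}
that is, of quadruples $(c,\gamma,\beta,\ell)$ with $\beta c+\ell\gamma=0$. For fixed $c$ and $\ell$ this equation says that $(\beta,\gamma)$ lies in the kernel of the linear map
\begin{gather*}
\theta_{c,\ell}:\Hom(K_2,L)\oplus\Hom(K_3,L')\to\Hom(K_3,L),\\
(\beta,\gamma)\mapsto\beta c+\ell\gamma .
\end{gather*}
Let $\Omega\subset\mathcal C$ be the open subset where $\theta_{c,\ell}$ is surjective. It is a vector bundle over an open subset of an affine space, so it is irreducible if it is nonempty. Neither $\mathcal C$ nor $\Omega$ depends on a state.

To $f\in\A_\sigma$ we attach the complex
$$\Phi_\sigma(f)=(\partial_3^\sigma,\ 0,\ e\partial_2^\sigma,\ \ell)\in\mathcal C .$$
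Suppose that $f$ is injective. By Lemma \ref{2.5}(i), the map $\partial_1^\sigma$ is surjective with kernel $\im\partial_2^\sigma$, and $\partial_3^\sigma$ is injective with image $\ker\partial_2^\sigma$. It follows that $\Phi_\sigma(f)$ is exact and that the cokernel of its last map is $\coker f$.

\begin{lem}
For every state $\sigma$ one has $\Phi_\sigma(\A_\sigma)\subset\ov\Omega$.
\end{lem}
\begin{proof}
We omit $\sigma$ from $\partial_i^\sigma$ and $M_\sigma$, and put $E=E(\sigma,\sigma)$. It is enough to find one $f\in\A_\sigma$ such that $\Phi_\sigma(f)$ is a smooth point of $\mathcal C$ lying in $\ov\Omega$. Indeed, $\ov\Omega$ is then the only component of $\mathcal C$ through this point, and $\A_\sigma$ is irreducible.

{\it The choice of $f$.} Take $\ell=\bigoplus_t\ell_t^\sigma$ and $e=(e_1,\dots,e_k)$, both with zero component in $J$. Put $\nu_t=\varphi_t\cdot e_t\in E$. For each $t_0$, the condition that $\nu_1,\dots,\nu_k,\alpha_{t_0}$ form a basis of $E$ is open in $e$. By \eqref{choice} and Lemma \ref{3.2}(i) it can be satisfied. Choose $e$ satisfying it for all $t_0$ at once.

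For $\nu\in E$ define a linear form on $\Hom(K_3,K_2)$ by
$$\omega_\nu(\dot c)=\langle\nu\cdot\partial_2,\dot c\rangle .$$
By Lemmas \ref{3.2}(ii) and \ref{2.5}(iii), the map $\nu\mapsto\omega_\nu$ is injective. So the forms $\omega_{\nu_1},\dots,\omega_{\nu_k}$ are independent. Moreover, there is $\dot c_0$ such that the form $\nu\mapsto\omega_\nu(\dot c_0)$ vanishes exactly on the hyperplane spanned by the $\nu_t$. Thus
\begin{equation}\label{dir}
\omega_{\nu_t}(\dot c_0)=0\quad\text{and}\quad\omega_{\alpha_t}(\dot c_0)\neq0\qquad(1\leq t\leq k).
\end{equation}

{\it Smoothness.} By Lemma \ref{2.5}(iii), the cokernel of $\theta_{\partial_3,\ell}$ is dual to the kernel of $M(\ell)$. So it is identified with $\Co^k$ by
$$\psi\mapsto(\langle\varphi_1,\psi\rangle,\dots,\langle\varphi_k,\psi\rangle).$$
Keep $\ell$ fixed. The differential of $\beta c+\ell\gamma$ at $\Phi_\sigma(f)$ is
$$(\dot c,\dot\beta,\dot\gamma)\mapsto e\partial_2\dot c+\theta_{\partial_3,\ell}(\dot\beta,\dot\gamma).$$
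The image of $e\partial_2\dot c$ in $\Co^k$ is $(\omega_{\nu_1}(\dot c),\dots,\omega_{\nu_k}(\dot c))$. Hence the differential is surjective. So $\Phi_\sigma(f)$ is a smooth point of $\mathcal C$, and also of its slice with $\ell$ fixed.

By the first part of \eqref{dir}, $\dot c_0$ extends to a tangent vector of this slice. Therefore the slice contains an analytic curve through $\Phi_\sigma(f)$ along which
$$c(s)=\partial_3+s\dot c_0+O(s^2).$$

{\it The curve enters $\Omega$.} Since $\ell$ is block diagonal, $\theta_{c(s),\ell}$ is a direct sum of $k+1$ maps. The summand with target $\Hom(K_3,J)$ is surjective at $s=0$, because $M(J)=0$. So it is surjective for small $s$.

The summand with target $\Hom(K_3,L_t)$ has corank $1$ at $s=0$, and its image is the kernel of $\langle\varphi_t,-\rangle$. By Lemma \ref{3.3}(ii) there is $e':K_1\to L_t$ with $\varphi_t\cdot e'=\alpha_t$. This summand sends $(e'\partial_2,0)$ to
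$$e'\partial_2\,c(s)=s\,e'\partial_2\dot c_0+O(s^2),$$
and $\langle\varphi_t,e'\partial_2\dot c_0\rangle=\omega_{\alpha_t}(\dot c_0)\neq0$ by \eqref{dir}. So it is surjective for small $s\neq0$. Hence the curve lies in $\Omega$ for small $s\neq0$.
\end{proof}

Exactness of \eqref{cx} is an open condition, so the exact complexes in $\ov\Omega$ form an irreducible variety. Their cokernels have dimension vector $d$. Choosing bases of the cokernels gives a principal $G_d$-bundle over this variety, with a morphism to $\Lambda(d)$. The image is irreducible. Fix an irreducible component $Z'$ of $\Lambda(d)$ that contains it.

\begin{prop}
The component $Z'$ contains $[\A_\sigma^\circ]$ for every state $\sigma$, and $Z'\neq Z$.
\end{prop}
\begin{proof}
The first claim follows from the lemma. For the second, fix $f\in\A^\circ_\sigma$ and put $X=\coker f$. By \eqref{pres}, $\hom(T_u,-)$ is constant on $[H^{\rm inj}]$. By upper semicontinuity,
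\begin{equation}\label{min}
\hom(T_u,X'')\geq\hom(T_u,X)\qquad\text{for all }X''\in Z,\ u\in\Delta .
\end{equation}

Choose an exact complex $(c,\gamma,\beta,\ell)\in\Omega$ close to $\Phi_\sigma(f)$. Let $X'\in Z'$ be its cokernel and let $R$ be its functor from \ref{2.4}. By Lemma \ref{2.5}(iii), the corresponding functor of $\Phi_\sigma(f)$ is $M_\sigma^*$. Semicontinuity then gives
$$\dim R(T_u)\leq\dim M_\sigma(T_u)\qquad\text{for all }u\in\Delta .$$

Since $\theta_{c,\ell}$ is surjective, so is $R(\ell):R(L')\to R(L)$. Hence $\dim R(L)\leq\dim R(L')$. On the other hand, $\dim M_\sigma(L)>\dim M_\sigma(L')$ by \eqref{index}. So $\dim R(T_u)<\dim M_\sigma(T_u)$ for some $u$.

The two resolutions have the same terms, so Lemma \ref{2.4} gives $\hom(T_u,X')<\hom(T_u,X)$. By \eqref{min}, $X'\notin Z$.
\end{proof}

\subsection{The intersection}\label{4.3}
Let $D_\sigma$ be the closure of $[\A^\circ_\sigma]$ in $\Lambda(d)$.

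\begin{thm}
The varieties $D_\sigma$, $\sigma\in\{B,C\}^g$, are $2^g$ distinct irreducible components of $Z\cap Z'$, each of codimension $1$ in $\Lambda(d)$.
\end{thm}
\begin{proof}
They lie in $Z\cap Z'$, which has dimension at most $\dim Z-1$ by Proposition \ref{4.2}. By Proposition \ref{4.1} they have at least this dimension. They are distinct, because disjoint irreducible constructible sets have different closures.
\end{proof}

\section{Applications to orbital varieties}

\subsection{From modules to flags}\label{5.1}
Let $w_b$ be the number of summands of $F_0$ of the form $T_{(a,b)}$. Then $w_b=0$ for $b>4$, and $F_0$ is a quotient of
$$P=\bigoplus_{b=1}^4P_b^{\,w_b}.$$
Let $\mu$ be the partition with $w_b$ parts equal to $b$, and put $n=|\mu|$.

The sets $\Sigma_t$ contain $5g-2$ blocks in total, counted with repetition. So $\bigoplus_tL_t$ and $L'$ have at most $75g$ summands each. The module $K_0$ has $11g$ summands, and $K_1$ has at most $33g$. Hence $J$ has at most $108g$ summands, and
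$$n\leq3(11g+75g)+4\cdot108g\leq700g.$$

\begin{prop}
One has $\kappa(\Or_\mu)\geq2^g$.
\end{prop}
\begin{proof}
Let $x\in\Or_\mu$ act on $V=\Co^n$. The spaces $\ker x^i/\im x^{r+1-i}$, $1\leq i\leq r$, form a module, with $y$ induced by the inclusions and $z$ induced by $x$. A Jordan block of size $b$ contributes $P_b$, so this module is $P$. Its submodules correspond to the chains
$$0=V_0\subset V_1\subset\dots\subset V_{r+1}=V,\qquad xV_i\subset V_{i-1}.$$
Let $\mathcal S$ be the variety of chains for which the quotient of $P$ has dimension vector $d$. For such a chain,
$$n_i:=\dim V_i/V_{i-1}=\mu_i^*-d_i+d_{i-1}.$$

Consider the pairs $(X,\pi)$ with $X\in\Lambda(d)$ and $\pi:P\to X$ surjective. They form an open subset of a vector bundle of rank $\sum_bw_bd_b$ over $\Lambda(d)$. They also form a principal $G_d$-bundle over $\mathcal S$. Let $U\subset\Lambda(d)$ be the open set of quotients of $P$. It contains every $[\A_\sigma^\circ]$.

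Every complete flag refining a chain of $\mathcal S$ lies in $\F_x$. These flags form a closed subvariety of $\F_x$. It fibers over $\mathcal S$, with fiber a product of flag varieties of dimension $\sum_i\binom{n_i}2$.

So each irreducible closed $G_d$-stable subset $Y\subset\Lambda(d)$ meeting $U$ determines an irreducible closed subset $\widetilde Y\subset\F_x$. This assignment is injective and preserves inclusions, and
$$\dim\widetilde Y=\dim Y+\sum_bw_bd_b-\dim G_d+\sum_i\binom{n_i}2 .$$
Since $w_i=\mu_i^*-\mu_{i+1}^*$, one has
$$\sum_in_i^2=\sum_i(\mu_i^*)^2-2\sum_bw_bd_b+(d,d).$$
The dimension formulas of \ref{1.1} and \ref{2.1} now give
$$\dim\F_x-\dim\widetilde Y=\dim\Lambda(d)-\dim Y.$$

Apply this to $Z$, $Z'$ and the $D_\sigma$. By Theorem \ref{4.3} we get two distinct components of $\F_x$ whose intersection has at least $2^g$ components of codimension 1. By \ref{1.1} the same holds for two orbital varieties of $\Or_\mu$.
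\end{proof}

\subsection{Enlarging the orbit}\label{5.2}
Let $\Or\subset\mathfrak g$ and $\Or'\subset\mathfrak g'$ be nilpotent orbits, and let $\nil$ and $\nil'$ be nilradicals of Borel subalgebras.

\begin{lem}
Suppose that $\Or'\cap\nil'$ has a locally closed subset $W$ of dimension $\frac12\dim\Or'$ with the following property: $W$ is an open subset, meeting every fiber, of a vector bundle of constant rank over $\Or\cap\nil$. Then $\kappa(\Or')\geq\kappa(\Or)$.
\end{lem}
\begin{proof}
Send an irreducible closed subset of $\Or\cap\nil$ to the closure in $\Or'\cap\nil'$ of its preimage in $W$. This assignment is injective, and it preserves irreducibility, inclusions and codimensions.
\end{proof}

\begin{proof}[Proof of Theorem \ref{1.3}]
By Proposition \ref{5.1}, it remains to show that $\kappa(\Or_{\lambda'})\geq\kappa(\Or_\lambda)$ when $\lambda'$ is obtained from $\lambda$ by adding one box. Let this box lie in column $j$, and put $l=|\lambda|$.

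For $x\in\Or_\lambda\cap\nil$ and $v\in\Co^l$ consider the matrix
$$\begin{pmatrix}x&v\\0&0\end{pmatrix}.$$
It has type $\lambda'$ exactly when $v$ lies in $\ker x^{j-1}+\im x$ and, if $j>1$, does not lie in $\ker x^{j-2}+\im x$. The spaces $\ker x^{j-1}+\im x$ form a vector bundle of rank $l-\lambda_j^*$ over $\Or_\lambda\cap\nil$. The formula $\dim\Or_\lambda=l^2-\sum_i(\lambda_i^*)^2$ shows that this rank equals $\frac12(\dim\Or_{\lambda'}-\dim\Or_\lambda)$. So the lemma applies.
\end{proof}

\subsection{Almost all orbits, and types $B$, $C$, $D$}\label{5.3}
\begin{proof}[Proof of Corollary \ref{1.4}]
(i) Take $g=\lfloor n/700\rfloor$ and add parts equal to $1$ to $\mu$.

(ii) Choose $g$ with $2^g\geq m$, and let $l$ be the number of parts of $\mu$. If $\kappa(\Or_\lambda)<m$, then $\lambda$ does not contain $\mu$, so $\lambda_l\leq3$. Such a partition of $n$ is determined by its first $l-1$ parts and the multiplicities of $1$, $2$ and $3$ among the remaining parts. So there are at most $(n+1)^{l+2}$ of them. The number of all partitions of $n$ grows faster than any polynomial.

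(iii) Each of these algebras has a parabolic subalgebra $\mathfrak l\oplus\mathfrak u$ with Levi factor $\mathfrak l=\mathfrak{gl}_n$. Let $\Or\subset\mathfrak l$ be the orbit from (i), and let $\Or'$ be the induced orbit. By Lusztig and Spaltenstein \cite{LS}, $\dim\Or'=\dim\Or+2\dim\mathfrak u$, and $\Or'$ meets $x+\mathfrak u$ in a dense open set for every $x\in\Or$. Apply Lemma \ref{5.2} to
$$W=\bigl((\Or\cap\nil)+\mathfrak u\bigr)\cap\Or',$$
where $\nil\subset\mathfrak l$ and $\nil'=\nil\oplus\mathfrak u$.
\end{proof}

\begin{rem}
The conjecture holds for $x^2=0$ and fails for $x^4=0$. We do not settle the case $x^3=0$: our construction would need a set $\Sigma$ with only two rows, and the block uses three. We have not tried to optimize the constant $700$, and we do not know the smallest $n$ for which the conjecture fails.
\end{rem}

\bigskip
\centerline{Index of Notation}
\medskip
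\begin{center}
\begin{tabular}{llll}
\ref{1.1}&$\nil,\ \Or_\lambda,\ \lambda^*,\ \F_x$&\ref{3.1}&$g,\ k,\ \tau_\sigma,\ m_\sigma,\ M_\sigma,\ \partial_i^\sigma$\\
\ref{1.3}&$\kappa(\Or)$&\ref{3.2}&$E(\sigma,\rho),\ \alpha_t$\\
\ref{2.1}&$r,\ \Lambda(d),\ G_d,\ (d,d'),\ \hom$&\ref{3.3}&$\Sigma_t,\ L'_t,\ L_t,\ \ell_t^\rho,\ \varphi_t$\\
\ref{2.2}&$\Delta,\ T_u,\ \T,\ P_b,\ A,\ B,\ C$&\ref{4.1}&$J,\ L',\ L,\ Z,\ \A_\sigma,\ \A_\sigma^\circ$\\
\ref{2.3}&$H,\ [Y]$&\ref{4.2}&$\mathcal C,\ \theta_{c,\ell},\ \Omega,\ \Phi_\sigma,\ Z'$\\
\ref{2.4}&$R$&\ref{4.3}&$D_\sigma$\\
\ref{2.5}&$\Sigma,\ M,\ \nu\cdot\psi,\ K_i,\ \mathbf 1,\ \langle\nu,\psi\rangle$&\ref{5.1}&$w_b,\ P,\ \mu$
\end{tabular}
\end{center}

\end{document}
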